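# Case's conformally invariant one-forms without the Ferrand–Obata theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. S. Case constructed conformally invariant one-forms $\xi$ and $\rho^\Phi$ in even dimensions. Using the Ferrand–Obata theorem, he proved that on a closed Riemannian manifold $\xi$ is the divergence of a trace-free symmetric tensor. We give a short proof that needs only standard curvature identities and linear elliptic theory. The main observation is that a conformal Killing field $X$ is Killing for the conformal metric satisfying $\mathrm{Scal}-A|W|^2|X|^2=-1$. For large $A$ this metric exists unless $|W||X|\equiv0$, and in that case $\xi(X)\equiv0$.

## 1. Introduction

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n=2k\ge4$. (For $n=2$ the forms below vanish.) Our conventions for the Riemann, Weyl, Schouten and Cotton tensors are those of [1]:
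$$R_{ijab}=W_{ijab}+P_{ia}g_{jb}-P_{ib}g_{ja}+P_{jb}g_{ia}-P_{ja}g_{ib},\qquad C_{ija}=\nabla_iP_{ja}-\nabla_jP_{ia}.$$
With $\delta$ the generalized Kronecker delta, put
$$\operatorname{Pf}(W)=\frac1{k!}\,\delta^{j_1\cdots j_n}_{i_1\cdots i_n}W_{j_1j_2}{}^{i_1i_2}\cdots W_{j_{n-1}j_n}{}^{i_{n-1}i_n},$$
$$\xi'_i=\frac1{k!}\,\delta^{jj_2\cdots j_n}_{ii_2\cdots i_n}C_{jj_2}{}^{i_2}W_{j_3j_4}{}^{i_3i_4}\cdots W_{j_{n-1}j_n}{}^{i_{n-1}i_n},\qquad \xi=\xi'+\frac1{n^2}\,d\operatorname{Pf}(W).$$

Let $\Phi$ be an invariant polynomial of degree $k$, that is, a symmetric $k$-linear form on matrices that is a linear combination of products of traces. Regard $W_{ij}=(W_t{}^s{}_{ij})$ and $C_i=(C_t{}^s{}_i)$ as matrices. If $M$ is oriented, with volume form $\epsilon$, put
$$p=\frac1{n!}\,\epsilon^{i_1\cdots i_n}\Phi(W_{i_1i_2},\dots,W_{i_{n-1}i_n}),$$
$$\rho'_i=\frac1{(n-1)!}\,\epsilon_i{}^{i_2\cdots i_n}\Phi(C_{i_2},W_{i_3i_4},\dots,W_{i_{n-1}i_n}),\qquad \rho^\Phi=\rho'+\frac1n\,dp.$$

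The conformal Killing operator is $KY=\mathcal L_Yg-\frac2n(\operatorname{div}Y)g$. Its formal adjoint on trace-free symmetric tensors is $(K^*T)_i=-2\nabla^jT_{ij}$. We trivialize conformal densities using $g$.

**Main Theorem** (Case [1, Theorems 1.1 and 1.2]).

(a) *In every signature, if $\hat g=e^{2\Upsilon}g$, then $e^{n\Upsilon}\hat\xi=\xi$ and $e^{n\Upsilon}\hat\rho^\Phi=\rho^\Phi$.*

(b) *If $(M,g)$ is closed and Riemannian, then $\xi=K^*T$ for a smooth trace-free symmetric tensor $T$.*

### Previous work

The only earlier proof I know is Case's. He proves (a) by two separate conformal linearizations. For (b), he writes $\xi$ as a divergence plus a gradient and concludes that it is orthogonal to Killing fields. He passes to conformal Killing fields by the Ferrand–Obata theorem [2, 3]: a closed connected Riemannian manifold whose conformal group preserves no metric in the conformal class is conformally the round sphere. The Fredholm alternative then finishes the proof.

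The Ferrand–Obata theorem is the deep step. Its proofs use quasiconformal analysis [2], transformation groups [3], elliptic estimates for divergent sequences of conformal maps [4], or the dynamics of rigid geometric structures [5, 6].

### What is new

The contribution is a simpler proof. We keep Case's reduction to Killing fields and replace its three ingredients.

1. The Ferrand–Obata theorem is replaced by a maximum principle argument, proved in full in Lemma 2. We never study the structure of the conformal group or prove that a metric is conformally flat.
2. The two invariance proofs become one application of the Leibniz rule, because $\xi$ is $\rho^\Phi$ with $\Phi$ a multiple of the Pfaffian.
3. The divergence formula is obtained by taking the antiderivative of a polynomial in $P$.

Lemma 2 adapts Gursky's modified scalar curvature $\mathrm{Scal}+t|W|$ ([7]; see also [8, §2]) and uses the classical method of upper and lower solutions, as in Kazdan–Warner [9]. We replace $|W|$ by $|W|^2|X|^2$, which has the same conformal weight and is smooth. Section 3 uses the standard algebra of double forms (see [10]).

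Sections 2–4 prove the Main Theorem. Section 5 recovers the other two theorems in the introduction of [1], one of them in a stronger form. No result of [1] is used.

## 2. Proof of (a)

The claim is local, so we may assume that $M$ is oriented. Let $\sigma=\pm1$ be the sign of $\det g$. We also allow $\Phi$ to be
$$\Phi_0(A_1,\dots,A_k)=\sigma\,\frac{(n-1)!}{k!}\;\epsilon^{t_1}{}_{s_1}\cdots{}^{t_k}{}_{s_k}\,(A_1)_{t_1}{}^{s_1}\cdots(A_k)_{t_k}{}^{s_k}.$$
This form is symmetric. It is unchanged by conformal rescaling, since exactly half of the indices of $\epsilon$ are raised. These are the only properties of $\Phi$ we need.

For $\Phi=\Phi_0$, the identity $\sigma\,\epsilon_{i_1\cdots i_n}\epsilon^{j_1\cdots j_n}=\delta^{j_1\cdots j_n}_{i_1\cdots i_n}$ gives $\rho'=\xi'$ and $p=\operatorname{Pf}(W)/n$. Thus $\rho^{\Phi_0}=\xi$, and it suffices to treat $\rho^\Phi$.

Let $e_i$ be a local frame with dual coframe $e^i$. Consider the matrix-valued forms $\mathbf W=\frac12W_{ij}\,e^i\wedge e^j$ and $\mathbf C=C_i\,e^i$. With $c=\sigma2^{-k}n!$, the definitions say that for every vector $X$,
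$$\Phi(\mathbf W,\dots,\mathbf W)=c\,p\,\epsilon,\qquad k\,X^\flat\wedge\Phi(\mathbf C,\mathbf W,\dots,\mathbf W)=c\,\rho'(X)\,\epsilon. \tag{1}$$
The standard conformal transformation laws are
$$\hat{\mathbf W}=\mathbf W,\qquad e^{2\Upsilon}\hat{\mathbf C}=\mathbf C+\iota_V\mathbf W,\qquad V=\operatorname{grad}_g\Upsilon.$$
Also $X^\flat$ is multiplied by $e^{2\Upsilon}$, and $\epsilon$ by $e^{n\Upsilon}$. So the first $n$-form in (1) is unchanged, while the second increases by
$$k\,X^\flat\wedge\Phi(\iota_V\mathbf W,\mathbf W,\dots,\mathbf W)=X^\flat\wedge\iota_V\Phi(\mathbf W,\dots,\mathbf W)=c\,p\,d\Upsilon(X)\,\epsilon.$$
Hence $\hat p=e^{-n\Upsilon}p$ and $e^{n\Upsilon}\hat\rho'=\rho'+p\,d\Upsilon$. Therefore
$$e^{n\Upsilon}\hat\rho^\Phi=\rho'+p\,d\Upsilon+\tfrac1n\,dp-p\,d\Upsilon=\rho^\Phi.\qquad\square$$

## 3. A divergence formula

**Lemma 1.** *In every signature there is a smooth symmetric tensor $\Omega$ with $\nabla^j\Omega_{ij}=n\xi'_i$. Consequently $\xi$ is the divergence of the symmetric tensor $\frac1n\Omega+\frac1{n^2}\operatorname{Pf}(W)g$.*

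*Proof.* Work in the algebra $\Lambda T^*M\otimes\Lambda TM$, with product
$$(\alpha\otimes v)(\beta\otimes w)=(\alpha\wedge\beta)\otimes(v\wedge w).$$
Elements of bidegree $(r,r)$, for all $r$, form a commutative subalgebra. Write
$$g=e^i\otimes e_i,\qquad P=P_i{}^a\,e^i\otimes e_a,\qquad C=\tfrac12C_{ij}{}^a\,e^i\wedge e^j\otimes e_a,$$
$$R=\tfrac14R_{ij}{}^{ab}\,e^i\wedge e^j\otimes e_a\wedge e_b,$$
and define $W$ like $R$. Then $W=R-gP$.

The covariant exterior derivative $D=(e^j\otimes1)\nabla_j$ satisfies $Dg=0$, $DP=C$ and, by the second Bianchi identity, $DR=0$. Also $D(P^{r+1})=(r+1)CP^r$. Hence
$$\omega:=\int_0^1P\,(R-t\,gP)^{k-1}\,dt=\sum_{r=0}^{k-1}\binom{k-1}{r}\frac{P^{r+1}}{r+1}(-g)^rR^{k-1-r}$$
satisfies
$$D\omega=C\,(R-gP)^{k-1}=CW^{k-1}.$$

Let $[\,\cdot\,]$ be the parallel linear functional on bidegree $(n,n)$ given by
$$[e^{j_1}\wedge\dots\wedge e^{j_n}\otimes e_{i_1}\wedge\dots\wedge e_{i_n}]=\delta^{j_1\cdots j_n}_{i_1\cdots i_n},$$
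and set
$$\Omega_i{}^j=\frac{4^k}{(k-1)!}\,\big[(e^j\otimes e_i)\,\omega\big].$$
Exchanging the two tensor factors by means of the metric is an algebra automorphism. It fixes $g$, $P$ and $R$, hence $\omega$, and it preserves $[\,\cdot\,]$. So $\Omega_{ij}$ is symmetric. Finally,
$$\nabla_j\Omega_i{}^j=\frac{4^k}{(k-1)!}\big[(1\otimes e_i)\,CW^{k-1}\big]=\frac{4^k}{(k-1)!}\cdot\frac{k!}{2\cdot4^{k-1}}\,\xi'_i=n\,\xi'_i.\qquad\square$$

## 4. Proof of (b)

**Lemma 2.** *Let $X$ be a conformal Killing field on a closed connected Riemannian manifold $(M^n,g)$, $n\ge4$. If $|W||X|\not\equiv0$, then $X$ is Killing for a smooth metric conformal to $g$.*

*Proof.* For $h$ conformal to $g$, put
$$S_h=\mathrm{Scal}_h-A\,|W_h|_h^2\,|X|_h^2 .$$
Fix the constant $A$ so large that the mean value $\bar S$ of $S_g$ on $(M,g)$ is negative.

Let $\kappa=\frac{4(n-1)}{n-2}$, $q=\frac{n+2}{n-2}$ and $\Delta=\nabla^i\nabla_i$. The function $|W|^2|X|^2$ has conformal weight $-4+2=-2$. So $S$ obeys the same transformation law as scalar curvature:
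$$S_{u^{4/(n-2)}h}=u^{-q}(-\kappa\Delta_hu+S_hu)\qquad(u>0). \tag{2}$$

*Step 1: there is a conformal metric $h$ with $S_h=-1$.* By (2), we need a positive solution of
$$E(u):=-\kappa\Delta_gu+S_gu+u^q=0.$$
Solve $\kappa\Delta_gv=S_g-\bar S$ and put $u_-=\tau e^v$. For a small constant $\tau>0$,
$$E(u_-)=\big(\bar S-\kappa|dv|^2+u_-^{\,q-1}\big)u_-\le0.$$
Any large constant $u_+\ge u_-$ satisfies $E(u_+)\ge0$.

Choose $B>0$ such that $f(x,s)=(B-S_g(x))s-s^q$ is increasing in $s\in[0,u_+]$ for every $x$. By the maximum principle, the map
$$F(u)=(B-\kappa\Delta_g)^{-1}f(\cdot,u)$$
preserves order on smooth functions between $u_-$ and $u_+$, and it satisfies $F(u_-)\ge u_-$ and $F(u_+)\le u_+$. So the iterates $F^j(u_-)$ increase to a function $u$ with $u_-\le u\le u_+$. By dominated convergence, $E(u)=0$ in the sense of distributions. Since $u$ is bounded and bounded away from zero, elliptic regularity shows that it is smooth. Take $h=u^{4/(n-2)}g$.

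*Step 2: $X$ is Killing for $h$.* The flow $\varphi_t$ of $X$ is conformal and preserves $X$. Hence $S_{\varphi_t^*h}=S_h\circ\varphi_t=-1$. Write $\varphi_t^*h=w^{4/(n-2)}h$ with $w>0$. Then (2) gives
$$\kappa\Delta_hw=w^q-w.$$
This forces $w\le1$ at a maximum of $w$, and $w\ge1$ at a minimum. So $w\equiv1$. $\square$

*Proof of (b).* We may assume that $M$ is connected. We claim that
$$\int_M\xi(X)\,d\mathrm{vol}_g=0\qquad\text{for every }X\in\ker K. \tag{3}$$

Since $k\ge2$, the form $\xi$ vanishes at every point where $W$ does. So if $|W||X|\equiv0$, the integrand is zero.

Otherwise, Lemma 2 gives a conformal metric for which $X$ is Killing. By (a) the integral is conformally invariant, so we compute it in that metric. By Lemma 1, $\xi_i=\nabla^jH_{ij}$ with $H$ symmetric. The integral therefore equals $-\int_MH_{ij}\nabla^jX^i\,d\mathrm{vol}$, which vanishes because $\nabla^jX^i$ is skew. This proves (3).

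The principal symbol of $K$ is injective, since
$$\big|\zeta\otimes Y+Y\otimes\zeta-\tfrac2n\langle\zeta,Y\rangle g\big|^2=2|\zeta|^2|Y|^2+\big(2-\tfrac4n\big)\langle\zeta,Y\rangle^2.$$
So $K^*K$ is elliptic and formally self-adjoint, with kernel $\ker K$. By (3) and the Fredholm alternative, $\xi=K^*KY$ for a smooth vector field $Y$. Take $T=KY$. $\square$

This completes the proof of the Main Theorem.

## 5. Complements

### 5.1. The explicit formula

Case's Theorem 1.4 follows by expanding the tensor $\Omega$ of Lemma 1. Since $R-t\,gP=W+(1-t)gP$,
$$\omega=\sum_{\ell=0}^{k-1}\binom{k-1}{\ell}\frac{W^\ell P^{k-\ell}g^{k-1-\ell}}{k-\ell}.$$
Contracting $r$ pairs of indices of $\delta^{j_1\cdots j_n}_{i_1\cdots i_n}$ produces a factor $r!$. Therefore
$$\Omega_i{}^j=\sum_{\ell=0}^{k-1}\frac{4^{k-\ell}}{\ell!\,(k-\ell)}\,\delta^{jj_1\cdots j_{k+\ell}}_{ii_1\cdots i_{k+\ell}}W_{j_1j_2}{}^{i_1i_2}\cdots W_{j_{2\ell-1}j_{2\ell}}{}^{i_{2\ell-1}i_{2\ell}}P_{j_{2\ell+1}}^{i_{2\ell+1}}\cdots P_{j_{k+\ell}}^{i_{k+\ell}},$$
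which is Case's tensor $\Omega^{(k)}$.

The integral defining $\omega$ gives $k\,g\omega=R^k-W^k$, so $\operatorname{tr}\Omega=\operatorname{Pf}(R)-\operatorname{Pf}(W)$. Writing $\operatorname{tf}$ for the trace-free part, Lemma 1 becomes Case's identity, in every signature:
$$n\,\xi_i=\nabla^j(\operatorname{tf}\Omega)_{ij}+\tfrac1n\nabla_i\operatorname{Pf}(R).$$

### 5.2. The obstruction given by $\rho^\Phi$

Case [1, Theorem 1.3(1)] shows that $\rho^\Phi\in\operatorname{im}K^*$ on closed Riemannian conformally Einstein manifolds. He uses Obata's theorem on conformal Killing fields of Einstein metrics. Einstein metrics have $C=0$, so the following statement is stronger. Its proof does not need Obata's theorem.

**Proposition 3.** *Let $(M,g)$ be closed and oriented, of any signature. If some metric conformal to $g$ has $C=0$, then $\int_M\rho^\Phi(X)\,d\mathrm{vol}=0$ for every conformal Killing field $X$. In Riemannian signature it follows that $\rho^\Phi\in\operatorname{im}K^*$.*

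*Proof.* By (a) we may assume that $C=0$, so that $\rho^\Phi(X)=X(p)/n$. The $n$-form $p\,\epsilon$ depends only on the conformal class, so the flow of $X$ preserves it. That is, $\operatorname{div}(pX)=0$. For $s>0$, the divergence theorem then gives
$$0=\int_M\operatorname{div}\Big(\tfrac12\log(p^2+s)\,pX\Big)\,d\mathrm{vol}=\int_M\frac{p^2}{p^2+s}\,X(p)\,d\mathrm{vol}.$$
The function $X(p)=-p\operatorname{div}X$ vanishes wherever $p$ does. Letting $s\to0$, dominated convergence gives $\int_MX(p)\,d\mathrm{vol}=0$. The last assertion follows from the Fredholm alternative, as in Section 4. $\square$

For completeness we verify Case's examples [1, Theorem 1.3(2) and §5], which show that this obstruction is nontrivial.

**Proposition 4.** *Let $n=4m$ and $\Phi(A,\dots,A)=(\operatorname{tr}A^2)^m$. Let $N$ be a non-round Berger three-sphere, and give $\mathbb{CP}^2$ the Fubini–Study metric. Then $\rho^\Phi\notin\operatorname{im}K^*$ on the product $M=S^1\times N\times(\mathbb{CP}^2)^{m-1}$.*

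*Proof.* Let $\eta$ be the unit one-form dual to the Hopf fibres of $N$. We use the standard facts that the fibres are geodesics, that $\eta\wedge d\eta$ is nowhere zero, and that
$$\operatorname{Ric}_N=\lambda\,\eta\otimes\eta+\text{const}\cdot g_N$$
for a constant $\lambda\ne0$.

Put $\beta=\lambda/(n-2)$. The Schouten tensor of $M$ is $\beta\,\eta\otimes\eta$ plus a constant multiple of the metric on each factor. So $C$ is pulled back from $N$, and $C_{abi}\eta^b=\beta\nabla_a\eta_i$.

The Weyl tensor of the three-manifold $N$ vanishes. Hence, for indices $a,b$ tangent to $N$,
$$\mathbf W^{ab}=Q^a\wedge e^b+e^a\wedge Q^b,\qquad Q=P_N-P|_N=(\lambda-\beta)\,\eta\otimes\eta+\text{const}\cdot g_N,$$
where $Q^a=Q^a{}_ie^i$. Since $C_{[abi]}=0$, the multiple of $g_N$ drops out of the following trace:
$$\operatorname{tr}(\mathbf C\wedge\mathbf W)=-2\,C_{abi}\,e^i\wedge e^a\wedge Q^b=2\beta(\lambda-\beta)\,\eta\wedge d\eta.$$
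The coefficient is nonzero because $n\ge4$.

Now $\Phi(\mathbf C,\mathbf W,\dots,\mathbf W)=\operatorname{tr}(\mathbf C\wedge\mathbf W)\wedge\operatorname{tr}(\mathbf W\wedge\mathbf W)^{m-1}$. It is classical [11] that $\operatorname{tr}(\mathbf W\wedge\mathbf W)$ is a nonzero constant multiple of the first Pontryagin form $p_1$ of $M$, which is the sum of those of the factors.

Let $X=\partial_\theta$ be the unit Killing field along $S^1$. Then $X(p)=0$. By (1), $\int_M\rho^\Phi(X)\,d\mathrm{vol}$ is a nonzero multiple of
$$\int_Md\theta\wedge\eta\wedge d\eta\wedge p_1^{\,m-1}=(m-1)!\;3^{m-1}\int_{S^1\times N}d\theta\wedge\eta\wedge d\eta\ne0,$$
where we used $\int_{\mathbb{CP}^2}p_1=3$. Every element of $\operatorname{im}K^*$ is orthogonal to $X$, so $\rho^\Phi\notin\operatorname{im}K^*$. $\square$
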